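\documentclass{llncs}
\usepackage{amsmath,amssymb,tikz}
\newcommand\supp{\operatorname{supp}}
\newcommand\kl{\operatorname{KL}}
\newcommand\dist{\operatorname{dist}}

\title{From Robustness to Recurrence: The Oechssler--Riedel Conjecture and Replicator Dynamics on a Continuum of Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a finite game, an evolutionarily stable state is asymptotically stable under replicator dynamics. Oechssler and Riedel proposed \emph{evolutionary robustness} as the right condition for a continuum of strategies, and conjectured that it always guarantees stability in the weak topology. We disprove the conjecture. In an explicit polynomial game, a globally robust pure strategy is not Lyapunov stable, and the orbit of a generic initial density moves far away from it infinitely often. We also prove what remains true. Every robust state is stable and attracting outside a vanishing fraction of time. The conjecture holds in full when the strategies of the state are isolated among its best replies, and for monomorphic states this condition is sharp. Finally, in the borderline case of zero-sum games, the flow preserves the Dirichlet process based at an equilibrium and is Poincar\'e recurrent.
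\end{abstract}

\begin{figure}
\centering
\begin{tikzpicture}[>=latex]
\foreach \x/\l in {0/0, 1/{\frac18}, 2/{\frac14}, 4/{\frac12}, 8/1}
 {\fill (\x,0) circle(1.5pt); \node[below] at (\x,0) {$\l$};}
\node at (.5,0) {$\cdots$};
\draw[->] (1.1,0)--(1.9,0); \draw[->] (2.1,0)--(3.9,0); \draw[->] (4.1,0)--(7.9,0);
\draw[->,dashed] (7.9,.1) to[bend right=18] (.1,.1);
\end{tikzpicture}
\caption{The game $4xy(x-y)-x^2y^2$. The strategy $0$ outperforms every other population, yet a population can climb from arbitrarily near $0$ to $1$ before it falls back. See Section~\ref{example}.}
\end{figure}

\section{Introduction}

Replicator dynamics \cite{TJ} turns the static notions of evolutionary game theory into predictions. The basic result is that an evolutionarily stable state $P$ of a finite game is asymptotically stable \cite{HSS,Zeeman}. Near $P$, the state $P$ earns more against the population than the population earns against itself, and this advantage is the rate at which the Kullback--Leibler divergence from $P$ decreases.

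Many traits, such as body size, effort or price, vary continuously. A population is then a probability measure, and it can be perturbed in two ways: a few individuals change a lot, or all of them change a little. The weak topology captures both. Oechssler and Riedel \cite{OR02} showed that the classical static conditions do not ensure stability in this topology. They therefore called $P$ \emph{evolutionarily robust} if it has a strict advantage over every other population in a weak neighborhood. They proved that robustness yields stability in doubly symmetric games, where the mean payoff is a Lyapunov function, and conjectured that symmetry is not needed. The finite proof does not carry over, because the divergence from $P$ is infinite at populations arbitrarily close to $P$.

A general game is a doubly symmetric game plus a zero-sum game, so the conjecture is a question about the zero-sum part. Finite zero-sum games were analyzed by Boone and Piliouras \cite{BP}. They work in cumulative payoffs space, where a zero-sum game conserves both volume and the divergence from an interior equilibrium, and where the same divergence otherwise drives orbits to a face of the simplex. We use these conservation laws to prove recurrence, and our treatment of the conjecture resembles their analysis in two ways. Measured from a suitable \emph{approximation} of $P$, the divergence still drives orbits to a face and keeps them near $P$ most of the time. On the other hand, a zero-sum term that conserves the divergence cannot be detected by robustness, and we are free to design it.

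{\bf Our results.} The conjecture is false. In the game $4xy(x-y)-x^2y^2$ on $[0,1]$, the strategy $0$ is robust against \emph{all} populations and is not stable (Theorem~\ref{unstable}). Attraction fails too, in a polynomial game on the square and in a smooth game on the interval: a generic initial density has an orbit that does not converge (Theorem~\ref{nonconv}). These games are negative semidefinite. In the positive direction, every robust state of every continuous game satisfies the conjecture outside a vanishing fraction of time (Theorem~\ref{average}). It satisfies the conjecture as stated if each strategy in its support is an isolated best reply (Theorem~\ref{isolated}). For monomorphic states this is the exact dividing line (Theorem~\ref{complete}). Finally, we extend Poincar\'e recurrence to zero-sum games on any compact strategy space (Theorem~\ref{recurrence}), which shows that Theorem~\ref{average} needs the advantage of $P$ to be strict.

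\section{Related work}

{\bf Stability with infinitely many strategies.} Bomze \cite{Bomze90,Bomze91} introduced divergence arguments for measure-valued populations, and \cite{OR01} studied stability in total variation. Later work relates the static conditions to stability for other distances \cite{VS} and obtains weak stability or convergence for orbits with finite or small initial divergence from $P$ \cite{HRS,MH}. Monomorphic and finitely supported states have been treated under second-order or dominance conditions, or for initial populations with atoms on the support of $P$ \cite{ES,Cressman,CH,CHR}. Theorem~\ref{isolated} is closest to these results, but it needs no smoothness, symmetry or atoms. The potential argument of \cite{OR02} extends to other imitative dynamics \cite{Cheung}, and the Brown--von Neumann--Nash dynamics is studied in \cite{HOR}. To our knowledge the conjecture itself had remained open.

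{\bf Conservation and recurrence.} The constant of motion of finite zero-sum games goes back to \cite{AL}. Recurrence was proved for multi-agent games in \cite{PS,MPP} and for a single population in \cite{BP}. Combining volume and energy into an invariant Gibbs measure is an old idea in ecology \cite{Kerner}, and invariant Dirichlet distributions appear for stochastic replicator dynamics in \cite{HI}. Theorem~\ref{recurrence} passes to infinitely many strategies.

{\bf Borrowed techniques.} Replacing a singular comparator by a smoothed one is standard in online learning on a continuum \cite{Krichene}. Our Lemma~\ref{splice} is a version of the inclination lemma \cite{Palis}, proved by solving a boundary value problem in the manner of Shilnikov.

\section{Preliminaries and definitions}

\subsection{Games on a compact strategy space}

A \emph{game} is a continuous function $A:S\times S\to\mathbb R$, where $S$ is a compact metric space and $A(x,y)$ is the payoff of $x$ against $y$. We write $\|A\|=\max|A|$ and extend $A$ bilinearly to signed measures, identifying $x$ with $\delta_x$ inside $A$. The game is \emph{zero-sum} if $A(x,y)=-A(y,x)$, \emph{doubly symmetric} if $A(x,y)=A(y,x)$, and \emph{negative semidefinite} if $A(\nu,\nu)\le0$ for all $\nu$ of total mass zero.

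A \emph{state} is a Borel probability measure $Q$ on $S$, and $Q(f)$ means $\int f\,dQ$. The set $\Delta(S)$ of states carries the weak topology, in which it is compact and metrizable. All neighborhoods are weak and open. Given a state $P$, put
\begin{gather*}
D(Q)=A(P,Q)-A(Q,Q),\qquad b(x)=A(P,P)-A(x,P),\\
\rho(Q)=\max_{x\in S}\max\{|A(x,Q-P)|,\ |A(Q-P,x)|\}.
\end{gather*}
These functions are continuous, $D(P)=\rho(P)=0$, and $Q(b)\le\rho(Q)$. The state $P$ is a \emph{Nash equilibrium} if $b\ge0$, and then $F=\{b=0\}$ is its set of \emph{best replies}. It is \emph{robust} if $D(Q)>0$ for all $Q\ne P$ in a neighborhood of $P$, and \emph{globally robust} if this holds for all $Q\neq P$.

\subsection{Replicator dynamics}

The replicator equation is
\begin{equation}\label{rd}
\dot Q_t(dx)=\big(A(x,Q_t)-A(Q_t,Q_t)\big)\,Q_t(dx).
\end{equation}
In terms of the \emph{cumulative payoffs} $U_t(x)=\int_0^tA(x,Q_s)\,ds$ it reads
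\begin{equation}\label{cum}
Q_t=\frac{e^{U_t}Q_0}{Q_0(e^{U_t})},\qquad \dot U_t=A(\cdot,Q_t),\qquad U_0=0.
\end{equation}
The map $U\mapsto e^UQ_0/Q_0(e^U)$ is Lipschitz from the supremum norm to total variation, uniformly in $Q_0$. So (\ref{cum}) is an equation in $C(S)$ whose field is bounded, Lipschitz in $U$, and weakly continuous in $Q_0$. By Gronwall's inequality it defines a continuous flow $\phi^t(Q_0)=Q_t$ on $\Delta(S)$, for $t\in\mathbb R$. The flow preserves supports.

Let $\kl(R\|Q)=R(\log\frac{dR}{dQ})\in[0,\infty]$. Since $\log Q_0(e^{U_T})=\int_0^TA(Q_t,Q_t)\,dt$, every state $R$ with $\kl(R\|Q_0)<\infty$ satisfies
\begin{equation}\label{klid}
\kl(R\|Q_0)-\kl(R\|Q_T)=\int_0^T\big(A(R,Q_t)-A(Q_t,Q_t)\big)\,dt.
\end{equation}

\subsection{Stability and attraction}

A state $P$ is \emph{stable} if every neighborhood $V$ of $P$ contains the forward orbits of all states in some neighborhood of $P$. It is \emph{attracting} if $\phi^t(Q)\to P$ for all $Q$ in some neighborhood of $P$ with $\supp P\subseteq\supp Q$. The support condition is needed because (\ref{rd}) creates no new strategies. The Oechssler--Riedel conjecture asks for these two properties of every robust state. We write $\omega(Q)$ for the set of limit points of $\phi^t(Q)$ as $t\to+\infty$.

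\subsection{A zero-sum term that robustness cannot detect}\label{example}

All our counterexamples have the form
\begin{equation}\label{game}
A(z,z')=a\big(h(z),h(z')\big)-b(z),\qquad a(x,y)=4xy(x-y)-x^2y^2.
\end{equation}
Here $h:S\to[0,1]$ and $b:S\to[0,\infty)$ are continuous, both vanish at a point $p$, and $h+b>0$ elsewhere. Take $P=\delta_p$. Then $b$ is the function defined above. The term $4xy(x-y)$ is zero-sum and vanishes at $x=0$, so
\[
D(Q)=Q(h^2)^2+Q(b).
\]
Hence $\delta_p$ is globally robust. The game is negative semidefinite, since $A(\nu,\nu)=-\nu(h^2)^2$ when $\nu$ has mass zero. Three cases will be used, with $p$ the origin.
\begin{enumerate}
\item[(E1)] $S=[0,1]$, $h(x)=x$ and $b=0$.
\item[(E2)] $S=[0,1]^2$, $h(x,s)=x$ and $b(x,s)=s$.
\item[(E3)] $S=[0,1]$, $h(x)=x$ and $b(x)=e^{-1/x}\sin^2(\pi\log_2x)$.
\end{enumerate}
The first two games are polynomial and the third is $C^\infty$. Deleting the zero-sum term does not change $D$. It leaves the flow of the doubly symmetric game $-h(z)^2h(z')^2-b(z)-b(z')$, in which $\delta_p$ is stable.

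\section{Stability: Sufficient conditions}

\subsection{Robust states are stable on average}

We cannot in general take $R=P$ in (\ref{klid}). Any $R$ close to $P$ will do instead, at the price of an error that is linear in time. One choice that is always available is the initial state itself.

\begin{theorem}\label{average}
Let $P$ be robust.
\begin{enumerate}
\item[(i)] For every neighborhood $V$ of $P$ and every $\varepsilon>0$, all $Q_0$ close enough to $P$ satisfy, for all $T>0$,
\[
|\{t\in[0,T]:Q_t\notin V\}|\le\varepsilon T\qquad\text{and}\qquad Q_T(b)<\varepsilon.
\]
\item[(ii)] There is a neighborhood $W$ of $P$ such that, if $Q_0\in W$ and $\supp P\subseteq\supp Q_0$, then $|\{t\in[0,T]:Q_t\notin V\}|=o(T)$ for every neighborhood $V$ of $P$. Moreover $Q_t(K)\to0$ exponentially for every compact $K$ disjoint from $F$. If $P$ is globally robust, one can take $W=\Delta(S)$.
\end{enumerate}
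\end{theorem}

We need two lemmas, whose proofs are in Appendices~\ref{app-face} and~\ref{app-bounds}. The first extends the advantage of $P$ to a neighborhood of the whole face $\Delta(F)$.

\begin{lemma}\label{face}
A robust state $P$ is a Nash equilibrium and $\supp P\subseteq F$. There is $\beta>0$ such that $D>0$ on $\Omega\setminus\{P\}$, where $\Omega=\{Q:Q(b)\le\beta\}$.
\end{lemma}

\begin{lemma}\label{bounds}
Let $\kappa=\kl(R\|Q_0)<\infty$, $T>0$ and $\bar\rho_T=\frac1T\int_0^T\rho(Q_t)\,dt$. Then
\begin{align}
\int_0^TD(Q_t)\,dt&\le\kappa+T\rho(R),\label{b1}\\
\log\frac{dQ_T}{dQ_0}(x)&\le\kappa+T\big(\rho(R)+2\bar\rho_T-b(x)\big).\label{b2}
\end{align}
\end{lemma}

\begin{proof}[Theorem~\ref{average}]
By compactness and Lemma~\ref{face}, for each $\eta>0$ there is $c_\eta$ with
\begin{equation}\label{modulus}
\rho\le\eta+c_\eta D\quad\text{on }\Omega.
\end{equation}
Fix $\alpha\in(0,\beta]$, put $\eta=\alpha/8$, and suppose that $\rho_0=\rho(Q_0)$ satisfies $(2+2c_\eta)\rho_0<\alpha/2$. We claim that $Q_t(b)<\alpha$ for all $t\ge0$.

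This holds at $t=0$. If it fails, let $T$ be the first time with $Q_T(b)=\alpha$. The orbit lies in $\Omega$ up to $T$. Apply Lemma~\ref{bounds} with $R=Q_0$, so that $\kappa=0$. By (\ref{b1}) and (\ref{modulus}), $\bar\rho_T\le\eta+c_\eta\rho_0$. By (\ref{b2}), $dQ_T/dQ_0\le1$ wherever $b\ge\rho_0+2\bar\rho_T$. Therefore
\[
Q_T(b)\le\rho_0+2\bar\rho_T+Q_0(b)\le2\eta+(2+2c_\eta)\rho_0<\alpha,
\]
a contradiction. This proves the claim, and with it the second inequality in (i).

Let $W$ be the neighborhood given by the claim for $\alpha=\beta$. Orbits from $W$ stay in $\Omega$. If $P$ is globally robust, use $\Omega=W=\Delta(S)$ from here on. Given $V$, there is $m>0$ with $D\ge m$ on $\Omega\setminus V$, so (\ref{b1}) gives
\begin{equation}\label{time}
|\{t\in[0,T]:Q_t\notin V\}|\le\big(\kl(R\|Q_0)+T\rho(R)\big)/m.
\end{equation}
The choice $R=Q_0$ completes (i).

Now let $\supp P\subseteq\supp Q_0$. Approximate $P$ by a finitely supported state on $\supp P$, and replace each of its atoms by $Q_0$ conditioned on a small ball around that atom. This gives states $R$ with bounded density with respect to $Q_0$ and with $\rho(R)$ arbitrarily small. So the left sides of (\ref{time}) and (\ref{b1}) are $o(T)$, and $\bar\rho_T\to0$ by (\ref{modulus}). Taking $\rho(R)<\frac12\min_Kb$ in (\ref{b2}) gives the exponential decay.
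\qed\end{proof}

\begin{remark}
If $A$ is Lipschitz on $S=[0,1]^d$ and $Q_0\in W$ has a density bounded below, the time in (ii) is $O(\log T)$. Indeed, let $R$ spread the mass of $P$ uniformly within cubes of side $1/\lceil T\rceil$. Then $T\rho(R)=O(1)$ and $\kl(R\|Q_0)\le d\log T+O(1)$ in (\ref{time}).
\end{remark}

\subsection{Robust states with isolated best replies are stable}

Theorem~\ref{average} confines orbits near $\Delta(F)$. If the divergence from $P$ is continuous on this face, it can serve as a barrier there.

\begin{theorem}\label{isolated}
Let $P$ be robust. If every point of $\supp P$ is isolated in $F$, then $P$ is stable and attracting.
\end{theorem}

\begin{proof}
The support is compact and discrete, so $P=\sum_{i=1}^kP_i\delta_{p_i}$ with all $P_i>0$. Choose continuous functions $\chi_i:S\to[0,1]$ with disjoint supports such that $\chi_i(p_i)=1$ and $\chi_i=0$ on $F\setminus\{p_i\}$. The function
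\[
H(Q)=\sum_iP_i\log\frac{P_i}{Q(\chi_i)}\in[0,\infty]
\]
is continuous. It equals $\kl(P\|Q)$ on $\Delta(F)$, where it vanishes only at $P$. Where $H$ is finite, its derivative along the flow is the continuous function
\[
\dot H(Q)=A(Q,Q)-\sum_iP_i\,A\big(\chi_iQ/Q(\chi_i),\,Q\big),
\]
which equals $-D(Q)$ on $\Delta(F)$.

Let $V$ be a neighborhood of $P$. The compact sets $\{H\le\ell,\ Q(b)\le\ell\}$ decrease to $\{P\}$ as $\ell\downarrow0$, so one of them lies in $V$. Fix that $\ell$. By Lemma~\ref{face}, $\dot H<0$ on $\{H=\ell\}\cap\Delta(F)$. By compactness, $\dot H<0$ on $\{H=\ell,\ Q(b)\le\alpha\}$ for some $\alpha\in(0,\ell]$. For $Q_0$ close to $P$ we have $H(Q_0)<\ell$, and $Q_t(b)<\alpha$ for all $t\ge0$ by Theorem~\ref{average}(i). So $H(Q_t)$ never reaches $\ell$, and the orbit stays in $V$.

Thus $P$ is stable. The orbits in Theorem~\ref{average}(ii) enter every neighborhood of $P$, so by stability they converge to $P$.
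\qed\end{proof}

In particular the conjecture holds whenever $F$ is finite. This covers robust strict equilibria. It also covers every real-analytic game on an interval, unless all strategies are best replies to $P$.

\section{Limit behavior: Instability and non-convergence}

\subsection{Ladders destroy stability}

The remaining possibility is a short excursion after a long wait. It is produced by the following configuration.

\begin{definition}
A \emph{ladder} at $p$ is a sequence $y_0,y_1,\ldots$ in $S\setminus\{p\}$ that converges to $p$ and satisfies
\begin{align}
A(y_j,y_k)&>A(y_k,y_k)\quad\text{for all }j<k,\label{L1}\\
A(y_{k+1},y_k)&<A(y_k,y_k)\quad\text{for all }k.\label{L2}
\end{align}
\end{definition}

Every rung can be invaded by all higher rungs, and it resists the rung just below. Letting $k\to\infty$ in (\ref{L1}) shows that the rungs are best replies to $\delta_p$ when $\delta_p$ is a Nash equilibrium.

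In the game (\ref{game}), any sequence $y_k\to p$ with $h(y_k)=2^{-k}$ and $b(y_k)=0$ is a ladder. Indeed,
\[
a(x,y)-a(y,y)=y\,(x-y)\,\big(4x-y(x+y)\big),
\]
and for $0<y\le1$ the last factor is positive both when $y<x\le1$ and when $x=y/2$. So (E1), (E2) and (E3) all have ladders.

An orbit need not climb the ladder, since rungs far below the population can invade it. The right timing is found by running time backwards (Appendix~\ref{app-ladder}).

\begin{lemma}\label{ladder}
Given a ladder, a neighborhood $V$ of $\delta_{y_0}$ and $n\ge0$, there is $Z\in V$ with support $\{y_0,\ldots,y_n\}$ such that $\phi^{-t}(Z)\to\delta_{y_n}$ as $t\to+\infty$.
\end{lemma}

\begin{theorem}\label{unstable}
Suppose that there is a ladder at $p$. Then, for all neighborhoods $W$ of $\delta_p$ and $V$ of $\delta_{y_0}$, a nonempty open set of states in $W$ have forward orbits that enter $V$. In particular, the globally robust state $\delta_p$ is not stable in (E1), (E2) or (E3).
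\end{theorem}

\begin{proof}
Choose $n$ with $\delta_{y_n}\in W$ and take $Z$ from Lemma~\ref{ladder}. For large $t$, the open set $W\cap\phi^{-t}(V)$ contains $\phi^{-t}(Z)$.
\qed\end{proof}

Since the set is open, in our examples it contains smooth positive densities.

\subsection{Ladders destroy convergence}

To repeat the excursion, we show that one can be scheduled at an arbitrarily late time by a small change of the initial state. A low rung first eliminates the old population, and then the higher rungs arrive in the proportions of Lemma~\ref{ladder}. The proof is in Appendix~\ref{app-splice}.

\begin{lemma}\label{splice}
Let $\delta_p$ be globally robust, with a ladder at $p$. Let $R$ be a state whose support is disjoint from $F$, let $V$ be a neighborhood of $\delta_{y_0}$, and let $w,T_0>0$. Then there are a finitely supported state $M$, a number $w'\in(0,w]$ and a time $t>T_0$ such that $\phi^t\big((1-w')R+w'M\big)\in V$.
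\end{lemma}

For a state $\lambda$, let $\mathcal D(\lambda)$ be the complete metric space of probability densities in $L^1(\lambda)$. We identify a density $f$ with the state $f\lambda$.

\begin{theorem}\label{nonconv}
Let $\delta_p$ be globally robust, with a ladder at $p$. Let $\lambda$ have full support and $\lambda(F)=0$. Then $\mathcal D(\lambda)$ has a dense $G_\delta$ subset of almost everywhere positive densities $Q$ for which $\omega(Q)$ contains both $\delta_p$ and $\delta_{y_0}$. In particular, $\delta_p$ is not attracting. This applies to (E2) and (E3) with Lebesgue measure.
\end{theorem}

\begin{proof}
Fix a neighborhood $V$ of $\delta_{y_0}$ and an integer $N$. The set $G=\bigcup_{t>N}\phi^{-t}(V)$ is weakly open, so $G\cap\mathcal D(\lambda)$ is open in $\mathcal D(\lambda)$. We show that it is dense.

Since $\lambda(F)=0$, the densities $R$ with support disjoint from $F$ are dense. For such an $R$ and any $w>0$, Lemma~\ref{splice} gives $(1-w')R+w'M\in G$ with $w'\le w$. Replace each atom of $M$ by $\lambda$ conditioned on a ball around it. If the balls are small, the resulting state is still in $G$. It is a density at distance at most $2w$ from $R$.

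For each integer $m\ge1$, the densities $f$ such that $\lambda(f\le\varepsilon)<1/m$ for some $\varepsilon>0$ also form an open dense set. Intersect all these sets, with $V$ running through a countable neighborhood base. By Baire's theorem we get a dense $G_\delta$ of almost everywhere positive densities with $\delta_{y_0}\in\omega(Q)$. They have full support, so $\delta_p\in\omega(Q)$ by Theorem~\ref{average}(ii). Finally, every neighborhood of $\delta_p$ meets $\mathcal D(\lambda)$ in a nonempty open set, and so contains such a density.
\qed\end{proof}

\begin{remark}
In (E3), the distribution function of one of these densities is a homeomorphism of $[0,1]$. Transporting the game by it gives a continuous game with a globally robust strategy in which the orbit of the \emph{uniform} distribution does not converge.
\end{remark}

\begin{remark}
Strict negative definiteness does not restore the conjecture. In (E1) and (E3), replace $x^2y^2$ by $g(x,y)=x^2y^2e^{xy}/10$. Then $A(\nu,\nu)=-\frac1{10}\sum_{j\ge0}\nu(x^{j+2})^2/j!$, which is negative for every nonzero $\nu$ of mass zero, and $\delta_0$ stays globally robust. Since $0\le\partial_xg\le xy^2$, the inequalities (\ref{L1}) and (\ref{L2}) still hold.
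\end{remark}

The positive and negative results meet for monomorphic states.

\begin{theorem}\label{complete}
Let $F\subseteq S$ be closed and $p\in F$. The following are equivalent:
\begin{enumerate}
\item[(i)] $p$ is an isolated point of $F$;
\item[(ii)] $\delta_p$ is stable in every game in which it is robust with best-reply set $F$.
\end{enumerate}
If $F$ is null for some state of full support, the equivalence also holds with ``attracting'' in place of ``stable''.
\end{theorem}

\begin{proof}
If (i) holds, apply Theorem~\ref{isolated}. Otherwise choose $y_k\in F$ with $\dist(y_k,p)$ strictly decreasing to $0$. Let $h$ be a continuous nondecreasing function of $\dist(\cdot,p)$, with values in $[0,1]$, such that $h(y_k)=2^{-k}$. Let $b=\dist(\cdot,F)$. In the game (\ref{game}), $\delta_p$ is globally robust with best-reply set $F$, and $(y_k)$ is a ladder. Apply Theorems~\ref{unstable} and~\ref{nonconv}.
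\qed\end{proof}

We do not claim a converse to Theorem~\ref{isolated} for polymorphic states. In particular, we leave open whether a robust state whose support is infinite and equal to $F$ can be unstable.

\section{Recurrence in zero-sum games}

A Nash equilibrium $P$ of a zero-sum game satisfies $D(Q)=Q(b)\ge0$, so it lies on the border of robustness. Here the recurrence theorem of \cite{BP} has a counterpart on any compact $S$. Volume has no meaning in this setting and the divergence is typically infinite, but a combination of the two survives.

For $\theta>0$, the \emph{Dirichlet process} $\Pi_\theta$ with base measure $\theta P$ is a probability measure on $\Delta(S)$. We use the following standard properties \cite{Ferguson,GV}. For each finite Borel partition $(B_i)$, the vector $(Q(B_i))$ has the Dirichlet distribution with parameters $\theta P(B_i)$, and it is independent of the conditional states $Q(\cdot\mid B_i)$. Almost surely $\supp Q=\supp P$. As $\theta\to\infty$, $\Pi_\theta$ concentrates at $P$.

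\begin{theorem}\label{recurrence}
Let $P$ be a Nash equilibrium of a zero-sum game. The flow preserves $\Pi_\theta$ for every $\theta>0$, and $\Pi_\theta$-almost every state satisfies $Q\in\omega(Q)$. If $P$ is not a point mass, then almost every orbit spends a positive fraction of time outside some neighborhood of $P$.
\end{theorem}

\begin{proof}
Partition $\supp P$ into finitely many Borel sets of small diameter. Discard those of $P$-measure zero, which almost every $Q$ ignores, and call the others $B_i$. Put $x_i^*=P(B_i)$ and $A_{ij}=A\big(P(\cdot\mid B_i),P(\cdot\mid B_j)\big)$. This matrix is antisymmetric. It annihilates $x^*$, because $A(\cdot,P)=0$ on $\supp P$.

Let $\tilde\phi$ be the flow of the step kernel equal to $A_{ij}$ on $B_i\times B_j$. It fixes the conditional states and moves $x=(Q(B_i))$ by the finite replicator equation of $(A_{ij})$. By \cite{BP}, in a finite zero-sum game with interior equilibrium $x^*$, this equation preserves Lebesgue measure in the coordinates $\log(x_i/x_1)$ and conserves $\kl(x^*\|x)$. In these coordinates the Dirichlet distribution has density proportional to
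\[
\prod_ix_i^{\theta x_i^*}=\text{const}\cdot e^{-\theta\kl(x^*\|x)}.
\]
So it is invariant, and by independence $\tilde\phi^t$ preserves $\Pi_\theta$.

As the mesh tends to $0$, the step kernel differs from $A$ by a uniformly vanishing amount on the retained cells. Gronwall's inequality in (\ref{cum}) gives $\tilde\phi^t(Q)\to\phi^t(Q)$ for almost every $Q$. By dominated convergence, $\phi^t$ preserves $\Pi_\theta$. Poincar\'e's theorem on the compact metric space $\Delta(S)$ now gives recurrence.

If $P$ is not a point mass, then $Q\ne P$ almost surely, since $Q(B)$ has a beta distribution whenever $0<P(B)<1$. By Birkhoff's theorem, almost every orbit starting outside a neighborhood $V$ spends a positive fraction of time outside $V$. Let $V$ run through a countable neighborhood base of $P$.
\qed\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} Akin, E., Losert, V.: Evolutionary dynamics of zero-sum games. J. Math. Biol. 20 (1984)
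\bibitem{Bomze90} Bomze, I.M.: Dynamical aspects of evolutionary stability. Monatsh. Math. 110 (1990)
\bibitem{Bomze91} Bomze, I.M.: Cross entropy minimization in uninvadable states of complex populations. J. Math. Biol. 30 (1991)
\bibitem{BP} Boone, V., Piliouras, G.: From Darwin to Poincar\'e and von Neumann: Recurrence and cycles in evolutionary and algorithmic game theory. WINE (2019), arXiv:1910.01334
\bibitem{Cheung} Cheung, M.W.: Imitative dynamics for games with continuous strategy space. Games Econ. Behav. 99 (2016)
\bibitem{Cressman} Cressman, R.: Stability of the replicator equation with continuous strategy space. Math. Soc. Sci. 50 (2005)
\bibitem{CH} Cressman, R., Hofbauer, J.: Measure dynamics on a one-dimensional continuous trait space: Theoretical foundations for adaptive dynamics. Theor. Popul. Biol. 67 (2005)
\bibitem{CHR} Cressman, R., Hofbauer, J., Riedel, F.: Stability of the replicator equation for a single species with a multi-dimensional continuous trait space. J. Theor. Biol. 239 (2006)
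\bibitem{ES} Eshel, I., Sansone, E.: Evolutionary and dynamic stability in continuous population games. J. Math. Biol. 46 (2003)
\bibitem{Ferguson} Ferguson, T.S.: A Bayesian analysis of some nonparametric problems. Ann. Statist. 1 (1973)
\bibitem{GV} Ghosal, S., van der Vaart, A.: Fundamentals of Nonparametric Bayesian Inference, Chapter 4. Cambridge University Press (2017)
\bibitem{HRS} Hingu, D., Mallikarjuna Rao, K.S., Shaiju, A.J.: On superiority and weak stability of population states in evolutionary games. Ann. Oper. Res. 287 (2020)
\bibitem{HI} Hofbauer, J., Imhof, L.A.: Time averages, recurrence and transience in the stochastic replicator dynamics. Ann. Appl. Probab. 19 (2009)
\bibitem{HOR} Hofbauer, J., Oechssler, J., Riedel, F.: Brown--von Neumann--Nash dynamics: The continuous strategy case. Games Econ. Behav. 65 (2009)
\bibitem{HSS} Hofbauer, J., Schuster, P., Sigmund, K.: A note on evolutionary stable strategies and game dynamics. J. Theor. Biol. 81 (1979)
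\bibitem{Kerner} Kerner, E.H.: A statistical mechanics of interacting biological species. Bull. Math. Biophys. 19 (1957)
\bibitem{Krichene} Krichene, W., Balandat, M., Tomlin, C., Bayen, A.: The Hedge algorithm on a continuum. ICML (2015)
\bibitem{MH} Mendoza-Palacios, S., Hern\'andez-Lerma, O.: Stability of the replicator dynamics for games in metric spaces. J. Dyn. Games 4 (2017)
\bibitem{MPP} Mertikopoulos, P., Papadimitriou, C., Piliouras, G.: Cycles in adversarial regularized learning. SODA (2018)
\bibitem{OR01} Oechssler, J., Riedel, F.: Evolutionary dynamics on infinite strategy spaces. Econ. Theory 17 (2001)
\bibitem{OR02} Oechssler, J., Riedel, F.: On the dynamic foundation of evolutionary stability in continuous models. J. Econ. Theory 107 (2002)
\bibitem{Palis} Palis, J.: On Morse--Smale dynamical systems. Topology 8 (1969)
\bibitem{PS} Piliouras, G., Shamma, J.S.: Optimization despite chaos: Convex relaxations to complex limit sets via Poincar\'e recurrence. SODA (2014)
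\bibitem{TJ} Taylor, P.D., Jonker, L.B.: Evolutionary stable strategies and game dynamics. Math. Biosci. 40 (1978)
\bibitem{VS} van Veelen, M., Spreij, P.: Evolution in games with a continuous action space. Econ. Theory 39 (2009)
\bibitem{Zeeman} Zeeman, E.C.: Population dynamics from game theory. In: Global Theory of Dynamical Systems. Springer (1980)
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{face}}\label{app-face}

For every state $Q$ and $w\in(0,1)$, bilinearity gives
\[
D\big((1-w)P+wQ\big)=w(1-w)\,Q(b)+w^2D(Q).
\]
If $Q\ne P$, the left side is positive for small $w$. Dividing by $w$ and letting $w\to0$ gives $Q(b)\ge0$, so $b\ge0$. Since $P(b)=0$, we have $\supp P\subseteq F$. If $Q\ne P$ and $Q(b)=0$, the same identity gives $D(Q)>0$.

Let $V_0$ be a neighborhood as in the definition of robustness. On the compact set $\{Q\notin V_0:D(Q)\le0\}$, the continuous function $Q(b)$ is therefore positive. Take $\beta>0$ smaller than its minimum there, or arbitrary if the set is empty. \qed

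\section{Proof of Lemma~\ref{bounds}}\label{app-bounds}

Since $\kl(R\|Q_T)\ge0$, identity (\ref{klid}) gives
\[
\int_0^TA(Q_t,Q_t)\,dt\ \ge\ \int_0^TA(R,Q_t)\,dt-\kappa\ \ge\ \int_0^TA(P,Q_t)\,dt-T\rho(R)-\kappa.
\]
This is (\ref{b1}). By (\ref{rd}) and (\ref{b1}),
\begin{align*}
\log\frac{dQ_T}{dQ_0}(x)&=\int_0^T\big(A(x,Q_t)-A(Q_t,Q_t)\big)\,dt\\
&\le\kappa+T\rho(R)+\int_0^T\big(A(x,Q_t)-A(P,Q_t)\big)\,dt.
\end{align*}
The last integrand is at most $-b(x)+2\rho(Q_t)$, which gives (\ref{b2}). \qed

\section{Proof of Lemma~\ref{ladder}}\label{app-ladder}

Let $\psi^t=\phi^{-t}$, the flow of the game $-A$. The rungs are distinct by (\ref{L1}). Let $\Sigma_k$ be the simplex spanned by $y_0,\ldots,y_k$. By (\ref{L1}), $y_k$ is a strict equilibrium of $-A$ on $\Sigma_k$. So $\delta_{y_k}$ is asymptotically stable for $\psi$ on $\Sigma_k$, and its basin $\mathcal B_k$ is open in $\Sigma_k$.

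In the game $-A$, the strategy $y_{k+1}$ earns more than $y_k$ against $y_k$, by (\ref{L2}), and against $y_{k+1}$, by (\ref{L1}). So the open edge between these two vertices lies in $\mathcal B_{k+1}$.

We construct $Z_k\in V\cap\mathcal B_k$ with support $\{y_0,\ldots,y_k\}$ by induction, starting from $Z_0=\delta_{y_0}$. On $\Sigma_{k+1}$, let $r_j$ be the mass of $y_j$ divided by the mass of $y_k$. Under $\psi$,
\[
\dot r_j=r_j\big(A(y_k,Q)-A(y_j,Q)\big).
\]
By (\ref{L1}), (\ref{L2}) and continuity, there are $\eta,c>0$ such that, on the box where $r_j\le\eta$ for all $j\ne k$,
\[
\dot r_j\le-cr_j\quad(j<k),\qquad\dot r_{k+1}\ge cr_{k+1}.
\]
The edge point with $r_{k+1}=\eta$ lies in the open set $\mathcal B_{k+1}$. So there is $\eta'\in(0,\eta)$ such that $\mathcal B_{k+1}$ contains all points with $r_{k+1}=\eta$ and $r_j<\eta'$ for $j<k$.

Choose $T$ such that $\psi^T(Z_k)$ has $r_j<\eta'$ for all $j<k$. Put $Z_{k+1}=(1-\varepsilon)Z_k+\varepsilon\delta_{y_{k+1}}$. For small $\varepsilon>0$ this state lies in $V$, and $\psi^T(Z_{k+1})$ has $r_j<\eta'$ for $j<k$ and $0<r_{k+1}<\eta$. From then on $r_{k+1}$ increases until it reaches $\eta$, while the other ratios decrease. The orbit thus enters $\mathcal B_{k+1}$, so $Z_{k+1}\in\mathcal B_{k+1}$. Take $Z=Z_n$. \qed

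\section{Proof of Lemma~\ref{splice}}\label{app-splice}

Let $K=\supp R$. It contains neither $p$ nor any rung, since these lie in $F$. For $R'\in\Delta(K)$, both
\[
A(R',p)-A(p,p)=-R'(b)\qquad\text{and}\qquad A(R',R')-A(p,R')=-D(R')
\]
are negative, uniformly in $R'$ by compactness. The same is true with $p$ replaced by $q=y_n$, for a large $n\ge1$ that we now fix. By linearity, $A(R',Q)-A(q,Q)$ is then uniformly negative for $Q$ on the segment from $\delta_q$ to $R'$.

\paragraph{Coordinates.} For a positive measure $\nu$ on $K$, of mass $|\nu|$, and $r\in[0,\infty)^n$, let $Q[\nu,r]$ be the normalization of
\[
\delta_q+\nu+\sum_{j<n}r_j\delta_{y_j}.
\]
By the preceding paragraph and (\ref{L1}), there are $c>0$ and $\eta\in(0,1/n]$ such that $Q=Q[\nu,r]$ satisfies
\begin{align}
A(\nu/|\nu|,Q)-A(q,Q)&\le-c&&\text{if }\nu\ne0\text{ and all }r_i\le\eta,\label{s1}\\
A(y_j,Q)-A(q,Q)&\ge c\quad(j<n)&&\text{if }|\nu|\le\eta\text{ and all }r_i\le\eta.\label{s2}
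\end{align}
Take $Z\in V$ from Lemma~\ref{ladder}. Choose $s>0$ so that $\phi^{-s}(Z)=Q[0,r^*]$ with $0<r_j^*<\eta$ for all $j$.

\paragraph{A truncated system.} Put $\nu_0=2R/w$ and $\nu_t=e^{X_t}\nu_0$, where $X_t\in C(K)$ and $X_0=0$. Consider
\begin{gather*}
\dot X_t=A(\cdot,\tilde Q_t)-A(q,\tilde Q_t),\qquad\frac d{dt}\log r_j=A(y_j,\tilde Q_t)-A(q,\tilde Q_t),\\
\tilde Q_t=Q\big[\nu_t,(\min\{r_j(t),\eta\})_j\big].
\end{gather*}
As long as all $r_j\le\eta$, this is (\ref{rd}) written in the coordinates $(\nu,r)$. The right sides are bounded by $2\|A\|$ and are Lipschitz in $(X,\log r)$.

Whatever $r(0)$ is, (\ref{s1}) gives $|\nu_t|\le(2/w)e^{-ct}$. So $|\nu_t|\le\eta$ for $t\ge T_1$, where $T_1>0$ does not depend on $r(0)$. By (\ref{s2}), $\frac d{dt}\log r_j\ge c$ for $t\ge T_1$.

\paragraph{Hitting the target.} Fix $T$ with $c(T-T_1)\ge2\|A\|T_1$. As a function of $\xi=\log r(0)\in\mathbb R^n$, we have $\log r(T)=\xi+\Theta(\xi)$ with $\Theta$ continuous and bounded. By Brouwer's theorem, $\xi\mapsto\log r^*-\Theta(\xi)$ has a fixed point. For this initial condition, $r(T)=r^*$.

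On $[T_1,T]$ we then have $r_j(t)\le\eta e^{-c(T-t)}$. On $[0,T_1]$ we have
\[
r_j(t)\le\eta\,e^{-c(T-T_1)+2\|A\|T_1}\le\eta.
\]
So the truncation is never active, and $Q^T=Q[\nu_0,r(0)]$ satisfies $\phi^T(Q^T)=Q[\nu_T,r^*]$.

The state $Q^T$ has the form $(1-w')R+w'M$ with $M$ supported on $\{y_0,\ldots,y_n\}$. Since $\sum_jr_j(0)\le1$ and $|\nu_0|=2/w$, we have $w'\le w$. As $T\to\infty$, $|\nu_T|\to0$, so $\phi^T(Q^T)\to\phi^{-s}(Z)$ and $\phi^{T+s}(Q^T)\to Z\in V$. Any sufficiently large $T>T_0$ completes the proof. \qed

\end{document}
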